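\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\C}{\mathbb C}
\newcommand{\CP}{\mathbb{CP}}
\newcommand{\Sph}{\mathbb S}
\newcommand{\F}{\mathcal F}
\newcommand{\hso}{h_{S^{1}}}
\newcommand{\ee}{\tilde e}
\newcommand{\pr}{\mathrm{pr}}

\newtheorem{thm}{Theorem}
\newtheorem{Def}{Definition}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}

\begin{document}

\title[Localization by Mapping to a Sphere]
{Localization for Manifolds with Boundary by Mapping to a Sphere}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Metzler's fixed point formula for
$S^{1}$-manifolds with boundary, in its full generality. The proof does
not close up the manifold and does not use the localization theorem. It
pushes one cobordism forward to the unit sphere of a representation.
\end{abstract}

\maketitle

\section{Introduction}

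Metzler \cite[Theorem 1]{Metzler} proved a fixed point formula for circle
actions on manifolds with boundary, carrying a result of Kalkman
\cite{Kalkman} over from Borel cohomology to generalized cohomology
theories. This note gives a more direct proof under the same hypotheses.

The setting is as follows. The circle acts smoothly on a compact manifold
$M$, and freely on its boundary. We write $i:\partial M\to M$ for the
inclusion, $p:\partial M\to X=\partial M/S^{1}$ for the quotient, $\F$ for
the set of components of $M^{S^{1}}$, and $\pi_{Y}$ for the map from a
space $Y$ to a point. Given an equivariant theory $\hso(-)$ with
underlying theory $h(-)$, the formula expresses
\[
  \kappa(\alpha)=(\pi_{X})_{!}\,(p^{*})^{-1}i^{*}\alpha,
  \qquad \alpha\in\hso(M),
\]
as a sum of residues indexed by $\F$.

Kalkman's proof uses differential forms, so it is confined to Borel
cohomology. Metzler's proof builds a closed manifold $\hat M$ having $X$
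as an extra fixed component, extends $\alpha$ to $\hat M$ by a
Mayer--Vietoris argument, invokes the localization theorem
\cite{tD71} in the form of the integration formula on $\hat M$, and takes
a residue. This method goes back to Lerman \cite{Lerman}; variants of it
appear in \cite[\S3.2]{EG}, \cite{JK} and \cite[\S2]{Liu}.

We keep only the last of these four steps. After a neighborhood of the
fixed set is removed, $M$ maps to the unit sphere of a representation $V$.
The boundary of what is left pushes forward to zero on that sphere. When
written out, this says that the fixed point sum (with one extra term for
$X$), put over the common denominator $\ee(V)$, has numerator divisible by
$\ee(V)$. Hence its residue vanishes. Nothing is used beyond the formal
properties of Thom classes and Gysin maps. In particular, no theorem
comparing the cohomology of a space with that of its fixed set is quoted
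or reproved.

The ingredients are classical. Removing a neighborhood of the fixed set is
the method of Conner and Floyd \cite{CF}. Ginzburg, Guillemin and Karshon
\cite{GGK} and Martin \cite{Martin} used it to obtain formulas of
Kalkman's type. They divide the cobordism by the circle and integrate over
orbifolds, an operation which the axioms for $h$ do not provide. The link
between such cobordisms, representation spheres and inverted Euler classes
comes from tom Dieck's work on equivariant bordism \cite{tD70} (see also
\cite{Sinha,Hanke}), which is the closest antecedent of Proposition
\ref{prop:divisible}. The section used in its proof is the familiar one
that cuts out a projective subbundle \cite[Example 3.2.17]{Fulton}.
Residue maps, and the line bundle $\bar E$ below, are taken from
\cite{Metzler}. Our contribution is to combine these into a direct proof.

Section \ref{sec:map} constructs the map to the sphere, and Section
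\ref{sec:push} computes the push-forward. The formula is deduced in
Section \ref{sec:formula}.

\section{A Map to a Sphere}
\label{sec:map}

Unless we say otherwise, maps, bundles and sections are smooth and
equivariant. We write $\C_{k}$ for the representation of weight $k$, and
$\Sph(-)$ for a unit sphere or unit sphere bundle.

Let $E=\partial M\times_{S^{1}}\C_{-1}$ be the line bundle over $X$
associated with $p$, with the action
$\lambda[m,z]=[\lambda m,z]=[m,\lambda z]$. Its conjugate $\bar E$ has
weight $-1$. For $F\in\F$ let $i_{F}$ be the inclusion in $M$ and
$\nu_{F}$ the normal bundle. We collect these into one bundle
$q:\nu\to B$, where
\[
  B=X\sqcup M^{S^{1}},\qquad \nu|_{X}=\bar E,\qquad \nu|_{F}=\nu_{F}.
\]
The closed manifold $B$ has the trivial action, and $\nu$ has no nonzero
fixed vector. So, as a real bundle, $\nu$ is a sum of complex bundles of
nonzero weights; in particular it has even rank over each component.
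Embedding each summand in a trivial bundle, we get $\nu\subset B\times V$
for a complex representation $V$ with $V^{S^{1}}=0$. Give $\nu$ the
induced metric.

Choose an invariant collar $\partial M\times[0,\infty)$ and invariant
tubular neighborhoods $\nu_{F}\subset M$, all disjoint. The map
$(m,t)\mapsto[m,t]$ identifies $\partial M\times(0,\infty)$ with
$\bar E\setminus X$. Delete from $M$ its boundary and all points that
correspond to vectors of $\nu$ of length less than $1$. This leaves a
compact manifold $W$ with
\[
  W^{S^{1}}=\emptyset,\qquad
  \partial W=\Sph(\nu)\subset B\times\Sph(V).
\]

\begin{lemma}\label{lem:map}
After adding summands of nonzero weight to $V$, the projection
$\partial W\to\Sph(V)$ extends to a map $f:W\to\Sph(V)$.
\end{lemma}

\begin{proof}
Extend the projection smoothly to a map $W\to V$, and make it equivariant
by averaging. Its zero set is compact and misses $\partial W$. A zero $w$
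has a finite stabilizer, say of order $k$. Extend the function
$\lambda w\mapsto\lambda^{k}$ from the orbit of $w$ to a smooth function
vanishing on $\partial W$, and average. The result is a map $W\to\C_{k}$
that is zero on $\partial W$ and nonzero near $w$. Append finitely many
such maps as new coordinates, so that no zero remains, and divide by the
norm.
\end{proof}

For example, if $M$ is the unit disc in $\C_{1}$, then $B$ is two points
and $W$ is an annulus. We may take $V=\C_{1}\oplus\C_{-1}$, and $f$
stretches the annulus between the two coordinate circles of $S^{3}$.

\section{Pushing Forward to $\Sph(V)$}
\label{sec:push}

As in \cite{Metzler}, let $\hso(-)$ be a multiplicative, complex oriented
equivariant cohomology theory, free and split over $h(-)$, and write
$\hso$ and $h$ for the (graded commutative) coefficient rings. What we
need from ``free and split'' is that $\hso(Y)=h(Y)\otimes_{h}\hso$
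naturally for compact manifolds $Y$ with trivial action, and that pullback
gives an isomorphism $p^{*}:h(X)\to\hso(\partial M)$.

An orientation of a bundle is a Thom class in $\hso(-)$, and its
restriction to the zero section is the Euler class $\ee$. Orientations of
two of $\xi$, $\eta$, $\xi\oplus\eta$ determine one of the third, by the
rule that Thom classes multiply. We orient boundaries, including sphere
bundles, by putting the outward normal last.

\begin{Def}\label{def:orientation}
An \textbf{$\hso$-orientation} of $M$ consists of an $h$-orientation of
$X$ and orientations of $M\setminus\partial M$, of each $F$ and of each
$\nu_{F}$, such that the embeddings of the total spaces $\nu_{F}$ and
$\bar E\setminus X$ in $M\setminus\partial M$ preserve orientation. Here
the bundle $\bar E$ has its complex orientation.
\end{Def}

Metzler \cite[Definition 1]{Metzler} asks for an orientation of
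$\hat M=(M\setminus\partial M)\cup\bar E$ with the same compatibilities.
It restricts to an orientation in our sense.

Recall that the Gysin map of a map $g:Z\to N$ of closed oriented manifolds
is defined by lifting $g$ to an embedding in $N\times U$, with $U$ a
complex representation, multiplying by the Thom class of the normal
bundle, extending by zero, and undoing the Thom isomorphism of $U$. Gysin
maps are functorial and $\hso$-linear, and they have the following
standard properties.
\begin{enumerate}
\item[(a)] If $W$ is compact and oriented, $f:W\to N$ is a map and
  $\gamma\in\hso(W)$, then
  $(f|_{\partial W})_{!}(\gamma|_{\partial W})=0$.
\item[(b)] If $j:Z\to N$ is the zero set of a transverse section of an
  oriented bundle $Q$ of even rank, and $TZ\oplus j^{*}Q=j^{*}TN$ as
  oriented bundles, then $j_{!}j^{*}\gamma=\gamma\,\ee(Q)$.
\item[(c)] The projections of a product $B\times N$ satisfy
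  $(\pr_{2})_{!}\,\pr_{1}^{*}=\pi_{N}^{*}\,(\pi_{B})_{!}$.
\end{enumerate}
Each is read off from the definition. For (a), lift $f$ to a neat
embedding in $N\times U\times[0,1]$ that misses level $1$; this gives a
class on $N\times[0,1]$ whose restrictions to the two ends are, up to
sign, the two sides. For (b), the section pulls the Thom class of $Q$ back
to that of the normal bundle, and it is homotopic to the zero section. For
(c), use an embedding of $B$ in $U$ times the identity of $N$.

Now let $M$ be $\hso$-oriented and let $\alpha\in\hso(M)$. Define
$\beta\in\hso(B)$ by
\[
  \beta|_{X}=(p^{*})^{-1}i^{*}\alpha\in h(X),\qquad
  \beta|_{F}=i_{F}^{*}\alpha .
\]
Sliding $\partial W$ radially onto $\partial M\cup M^{S^{1}}$ shows that
$\alpha|_{\partial W}=q^{*}\beta$. Take $V$ and $f$ from Lemma
\ref{lem:map}. Let $Q\to B$ be the orthogonal complement of $\nu$,
oriented so that $\nu\oplus Q=B\times V$. Then
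\begin{equation}\label{eq:euler}
  \ee(\nu)\,\ee(Q)=\ee(V).
\end{equation}

\begin{proposition}\label{prop:divisible}
In the ring $\hso$, the element $(\pi_{B})_{!}\bigl(\beta\,\ee(Q)\bigr)$
is a multiple of $\ee(V)$.
\end{proposition}

\begin{proof}
Projecting $v$ orthogonally to $Q_{b}$ defines a section of $\pr_{1}^{*}Q$
over $B\times\Sph(V)$, with zero set
$j:\Sph(\nu)\hookrightarrow B\times\Sph(V)$. At a zero $(b,v)$ its
derivative is the identity on $Q_{b}\subset T_{v}\Sph(V)$, so it is
transverse. The orientations are as in (b), because $Q$ has even rank and
adding the radial line turns both $T\Sph(\nu)\oplus Q$ and
$T(B\times\Sph(V))$ into $TB\oplus\nu\oplus Q$. By Definition
\ref{def:orientation}, $\partial W$ is $\Sph(\nu)$ with the orientation of
every component reversed, and this overall sign does not affect (a).

We have $f|_{\partial W}=\pr_{2}\circ j$ and
$\alpha|_{\partial W}=j^{*}\pr_{1}^{*}\beta$. Therefore
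\[
  0\overset{\text{(a)}}{=}(\pr_{2})_{!}\,j_{!}\,j^{*}\pr_{1}^{*}\beta
   \overset{\text{(b)}}{=}
     (\pr_{2})_{!}\,\pr_{1}^{*}\bigl(\beta\,\ee(Q)\bigr)
   \overset{\text{(c)}}{=}
     \pi_{\Sph(V)}^{*}\,(\pi_{B})_{!}\bigl(\beta\,\ee(Q)\bigr).
\]
By the Thom isomorphism and the exact sequence of the unit disc of $V$
relative to $\Sph(V)$, the kernel of $\pi_{\Sph(V)}^{*}$ is the ideal
generated by $\ee(V)$.
\end{proof}

For the disc of Section \ref{sec:map}, take $\alpha=1$ in $K$-theory, with
$\ee(\C_{k})=1-u^{k}$. The proposition is then visible in the identity
$(1-u^{-1})+(1-u)=(1-u)(1-u^{-1})$.

\section{Residues and the Localization Formula}
\label{sec:formula}

Let $S\subset\hso$ consist of the Euler classes of oriented
representations without nonzero fixed vectors, and let
$\varepsilon:\hso\to S^{-1}\hso$ be the canonical map. If
$\rho:S^{-1}\hso\to h$ is $h$-linear and $Y$ is a compact manifold with
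trivial action, we also write $\rho$ for the natural map
$1\otimes\rho:S^{-1}\hso(Y)\to h(Y)$.

\begin{Def}[{\cite[Definition 2]{Metzler}}]\label{def:residue}
An $h$-linear map $\rho:S^{-1}\hso\to h$ is a \textbf{residue map} if
\[
  \rho\circ\varepsilon=0
  \qquad\text{and}\qquad
  \rho\bigl(\ee(\mathcal L\otimes\C_{-1})^{-1}\bigr)=-1,
\]
where $\mathcal L$ is the universal line bundle over any $\CP^{n}$, with
the trivial action.
\end{Def}

The two main examples in \cite{Metzler} are the residue at $0$ in Borel
cohomology, which leads to Kalkman's formula, and, in $K$-theory, the
constant term of the expansion at $u=0$ minus that at $u=\infty$.

\begin{thm}[Metzler]\label{thm:main}
Let $\hso(-)$ be as in Section \ref{sec:push}, with a residue map $\rho$.
Let $M$ be a compact $\hso$-oriented $S^{1}$-manifold such that the action
on $\partial M$ is free. Then every $\alpha\in\hso(M)$ satisfies
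\[
  \kappa(\alpha)
  =\sum_{F\in\F}\rho\,(\pi_{F})_{!}
     \left(\frac{i_{F}^{*}\alpha}{\ee(\nu_{F})}\right)
  =\sum_{F\in\F}(\pi_{F})_{!}\,\rho
     \left(\frac{i_{F}^{*}\alpha}{\ee(\nu_{F})}\right).
\]
\end{thm}

The last expression is the one in \cite{Metzler}. Here, as there, it
presupposes that $(\pi_{F})_{!}$ maps $h(F)$ to $h$, as it does when $F$
is $h$-oriented. The first equality holds for arbitrary
$\hso$-orientations of the $F$.

\begin{proof}
Since $\ee(V)\in S$, equation \eqref{eq:euler} shows that $\ee(\nu)$ is
invertible in $S^{-1}\hso(B)$, with inverse $\ee(Q)/\ee(V)$. Thus
\[
  (\pi_{X})_{!}\frac{\beta|_{X}}{\ee(\bar E)}
  +\sum_{F\in\F}(\pi_{F})_{!}\frac{i_{F}^{*}\alpha}{\ee(\nu_{F})}
  =\frac{(\pi_{B})_{!}\bigl(\beta\,\ee(Q)\bigr)}{\ee(V)} .
\]
By Proposition \ref{prop:divisible} the right side lies in the image of
$\varepsilon$, so $\rho$ kills it.

For $Y=X$ or $F$, if $(\pi_{Y})_{!}$ maps $h(Y)$ to $h$, then by linearity
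it acts on $h(Y)\otimes_{h}S^{-1}\hso$ through the first factor, and so it
commutes with $\rho$. This gives the second equality of the theorem.
Finally, $\bar E$ has weight $-1$, so it is a pullback of some
$\mathcal L\otimes\C_{-1}$, whence $\rho(\ee(\bar E)^{-1})=-1$. As
$\beta|_{X}\in h(X)$, the first term on the left has residue
$-(\pi_{X})_{!}(\beta|_{X})=-\kappa(\alpha)$. This gives the first
equality.
\end{proof}

\end{document}
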